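\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\lmd}{\lambda}
\newcommand{\OO}{\mathscr O}
\newcommand{\NN}{\mathscr N}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[The branch quartic as a discriminant]{Double solid twistor spaces:\\ the branch quartic as a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda showed that certain twistor spaces on $n\CP^2$, $n\ge4$, are double covers of a scroll of planes, branched along a quartic $z_0z_{n-1}z_nf=Q^2$. We give a short proof, in which the quartic is the discriminant of a quadratic equation with two explicit roots. Only two disjoint smooth curves are blown up, and the base locus is never eliminated. We also find the exact condition for the linear forms $z_{n-1}$ and $z_n$ to be independent coordinates, which the original statement takes for granted.
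\end{abstract}
\maketitle

\section{Introduction}

Since Hitchin's work \cite{Hi81}, the half-anticanonical system $|F|$ has been the main tool for describing compact twistor spaces. Poon \cite{P92} and Kreussler--Kurke \cite{KK92} used it to present general twistor spaces on $3\CP^2$ as double covers of $\CP^3$ branched along a quartic. On $n\CP^2$ with $n\ge4$ one usually needs a multiple of $F$. Honda found twistor spaces for which $|(n-2)F|$ gives a map of degree two onto a scroll of planes in $\CP^n$, first with a $\CC^*$-action \cite{H08} and then without one \cite{H}. For the second family, the main theorem \cite[Theorem 5.2]{H} says that the branch divisor is cut out by
\begin{equation}\label{eq:intro}
z_0\,z_{n-1}\,z_n\,f(z_0,\dots,z_{n-2})=Q(z_0,\dots,z_n)^2,
\end{equation}
with $f$ linear and $Q$ quadratic.

The proof in \cite{H} blows up the base cycle of $|F|$ and resolves $2(n-1)$ nodes. It computes cohomology on two normal crossing divisors, and eliminates the remaining base locus by $n-3$ further rounds of blowups. It then finds $n+1$ double curves on the branch divisor and a quadric through them. The case $n=4$ is treated along these lines in \cite{H14}. The later memoir \cite{H23} obtains an equation $h_1h_2h_3h_4=Q^2$ for a much larger class of spaces, again working on a small resolution of the blowup of the whole cycle.

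The purpose of this paper is to derive \eqref{eq:intro} directly. We write down two sections of $2(n-2)F$ as monomials in the equations of certain divisors. Their product visibly has the form of the left side of \eqref{eq:intro}. A table of vanishing orders shows that, once they are suitably scaled, their sum is a quadratic form $Q$. So their difference is a square root of the quartic.

In Section \ref{s:sys} we prove a lemma which extends a section to the threefold when it extends to the smooth members of a pencil. Its proof is linear algebra. A first application determines $|(n-2)F|$. In Section \ref{s:red} a second application produces the divisors needed for the monomials. In Section \ref{s:eq} we obtain the equation (Theorem \ref{thm:main}).

One point in the statement of \cite{H} needs a correction. The two linear forms called $z_{n-1}$ and $z_n$ there are taken as coordinates without a check of independence. We show that they are coordinates exactly when a ratio $b_1/b_2$ of two parameters is not real. When the ratio is real we still prove the equation, with the same two linear forms, and we show in Section \ref{ss:exc} that no choice of coordinates gives \eqref{eq:intro} literally. Thus the equation is proved for all the twistor spaces of \cite{H}, and the literal statement for all those for which it is true.

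No result of \cite{H} is used, but several ingredients come from there. These are the line bundles $M_k$ and the curve $A$ of Section \ref{s:red}, and the idea of following a section around the base cycle on an exceptional divisor. Multiplying components of reducible members to obtain relations is used for other twistor spaces in \cite[Section 2.2]{H14}. The linear algebra in Lemma \ref{lem:ext} is a standard property of Kronecker pencils of matrices.

\medskip\noindent
{\bf Notation.}
We fix $n\ge4$ and put $m=n-2$. For a twistor space $\varpi:Z\to n\CP^2$, we write $F=-\frac12K_Z$, and $\sigma$ for the real structure. A bar denotes the conjugate under $\sigma$ of a subvariety, a line bundle or a section. Line bundles are written additively. The degree of a divisor is its intersection number with a twistor line, so $F$ has degree two. We use three standard facts.
\begin{enumerate}
\item[(T1)] $H^1(\OO_Z)=H^2(\OO_Z)=0$. The group $\Pic Z=H^2(Z,\ZZ)$ is free, and is spanned over $\QQ$ by $F$ and $\varpi^*H^2(n\CP^2,\ZZ)$ \cite{Hi81,LP92}.
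\item[(T2)] A non-zero effective divisor has positive degree. One of degree one is smooth. It meets its conjugate transversally along a single twistor line, which has self-intersection one on it \cite{P92}.
\item[(T3)] A real irreducible member of $|F|$ is smooth \cite{PP94}.
\end{enumerate}
We also use freely that if a line bundle has degree zero on every component of a connected compact curve, then a section vanishes either everywhere or nowhere on that curve.

\section{The pluri-half-anticanonical system}\label{s:sys}

\subsection{The rational surface}\label{ss:S}
Give $\CP^1\times\CP^1$ the real structure $(a,b)\mapsto(1/\ol a,-1/\ol b)$, and let $C_1=\{a=0\}$ and $C_2=\{b=0\}$. Choose $b_1,b_2,a_3\in\CC^*$ with $b_1\ne b_2$. Blow up $(0,b_1)$, $(0,b_2)$, $(a_3,0)$ and their conjugates. Then blow up $C_2\cap\ol C_1$ a total of $m-1$ times, each time at the point lying on the strict transform of $\ol C_1$, and do the same at the conjugate point. The result is the surface $S$ of \cite{H}. It carries an anticanonical cycle
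\[
C=C_1+\dots+C_{m+1}+\ol C_1+\dots+\ol C_{m+1},
\]
whose self-intersection numbers on each half are
\begin{equation}\label{eq:self}
C_1^2=-(m+1),\qquad C_2^2=\dots=C_m^2=-2,\qquad C_{m+1}^2=-1.
\end{equation}
Let $e_k,\ol e_k$ $(1\le k\le n)$ be the total exceptional classes, with $e_1,e_2,e_3$ over the three chosen points. The total transforms of $\ol C_1$ and $\ol C_2$ give
\begin{equation}\label{eq:rulings}
\OO(1,0)=\ol C_1+\ol e_1+\ol e_2+\sum_{j\ge2}(j-2)C_j,\qquad
\OO(0,1)=\ol e_3+\sum_{j\ge2}\ol C_j,
\end{equation}
and the conjugate formulas also hold. Put
\[
\Theta=\sum_{j=1}^{m+1}\big(C_j+(j-1)\ol C_j\big).
\]
By \eqref{eq:self}, $\Theta$ has degree two on $\ol C_1$ and degree zero on the other components of $C$. So $\Theta$ and $\ol\Theta$ are nef, $\Theta^2=0$, and $\Theta\cdot C=\Theta\cdot\ol\Theta=2$.

\begin{proposition}\label{prop:S}
Let $S'$ be a smooth compact connected surface with $\chi(\OO_{S'})=1$ and an anticanonical cycle $C$ as in \eqref{eq:self}.
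\begin{enumerate}
\item[(i)] There are holomorphic maps $\theta,\theta':S'\to\CP^1$ with polar divisors $\Theta$ and $\ol\Theta$. The map $(\theta,\theta')$ has degree two.
\item[(ii)] $H^0(kC)=\CC$ for $0\le k<m$, and $H^0(mC)$ has the basis $1,\theta,\theta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in H^0(mC)$ be a function with polar divisor $\sum(r_jC_j+r_j'\ol C_j)$, so that $0\le r_j,r'_j\le m$. The polar divisor of a meromorphic function is nef. Hence
\[
r_2-r_1\le r_3-r_2\le\dots\le r_{m+1}-r_m\le r_1',\qquad (m+1)r_1\le r_2+r'_{m+1},
\]
and likewise with $r$ and $r'$ exchanged. This has two consequences.
\begin{enumerate}
\item[(a)] If $r_1=r_1'=0$, then all $r_j$ and $r'_j$ vanish and $g$ is constant.
\item[(b)] If $r_1>0$, then $r_1=r_2=1$ and $r'_{m+1}=m$.
\end{enumerate}
For (b), the inequality $r_1+m(r_2-r_1)\le r_{m+1}\le m$ gives $r_2\le r_1$, and then $mr_1\le(m+1)r_1-r_2\le r'_{m+1}\le m$.

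Since $h^2(\Theta)=h^0(-C-\Theta)=0$, Riemann--Roch gives a non-constant $\theta\in H^0(\Theta)$. By (a) it has a pole along $C_1$. As a section of $\OO(\Theta)$ it is therefore non-zero on $C_1$, and so it has no zero on the support of $\Theta$. Thus $\theta$ is a holomorphic map with polar divisor $\Theta$. We get $\theta'$ in the same way, and $(\theta,\theta')$ has degree $\Theta\cdot\ol\Theta=2$.

The first part of (ii) follows from (a), (b) and the conjugate of (b). If $g$ has a pole along $C_1$, then by (b) the function $g/\theta$ is holomorphic near $C_1$, hence constant on it. Subtracting a multiple of $\theta$ thus removes the pole along $C_1$. Similarly a multiple of $\theta'$ removes the pole along $\ol C_1$. What remains is constant by (a).
\end{proof}

The zeros of $\theta$ avoid the support of $\Theta$. So they meet $C$ only in $\ol C_1$, away from the nodes.

\subsection{The fundamental pencil}
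From now on $Z$ is a twistor space on $n\CP^2$ which contains $S$ as a real member of $|F|$. By (T1) and Proposition \ref{prop:S}, the sequence $0\to\OO_Z\to F\to\OO_S(C)\to0$ shows that $|F|$ is a pencil $\{S_\lmd\}$ whose base scheme is $C$. Let $p_i=C_i\cap C_{i+1}$ for $1\le i\le m+1$, where $C_{m+2}=\ol C_1$. Let $L_i$ be the twistor line through $p_i$ and $\ol p_i$. The next two statements are known (see \cite{Kr98,PP94}); we include the proofs.

\begin{proposition}\label{prop:pencil}
The pencil has exactly $m+1$ reducible members $S_{\lmd_i}=S_i^++S_i^-$. The two components are conjugate, they meet along $L_i$, and
\begin{equation}\label{eq:half}
S_i^-\cap S=C_1+\dots+C_i+\ol C_{i+1}+\dots+\ol C_{m+1}.
\end{equation}
Every other member is reduced, irreducible and smooth along $C$, and \eqref{eq:self} holds on it.
\end{proposition}

\begin{proof}
Since the base scheme is $C$, every member is smooth at the smooth points of $C$. Since $S$ is smooth, at most one member is singular at a given node.

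If $L_i$ lay in $S$, we would have $2=F\cdot L_i=C\cdot L_i\ge4$. So $L_i$ meets $S$ only at $p_i$ and $\ol p_i$, transversally. The member through a third point of $L_i$ contains $L_i$. It is the only such member, so it is real. It is singular at $p_i$ and $\ol p_i$, where it contains three independent directions. By (T2) and (T3) it is a sum of two divisors of degree one. These are exchanged by $\sigma$, because $\sigma$ has no fixed point. They meet along $L_i$, so they divide $C$ at $p_i$ and $\ol p_i$. This gives \eqref{eq:half}.

Any other member is smooth along the connected curve $C$. A component of degree one would contain a twistor line, so it would meet $S$ and hence $C$. Thus the member cannot be a sum of two such components. Finally, adjunction gives $C_j^2=F\cdot C_j-2$ on it.
\end{proof}

All but finitely many members are smooth. The smooth ones are deformations of $S$, so Proposition \ref{prop:S} applies to them. Put $D=S_{m+1}^-$, which cuts out $C_1+\dots+C_{m+1}$. Choose equations
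\[
s_i\ \text{ of }S_i^-\ \ (1\le i\le m),\qquad t\ \text{ of }D,\qquad v\ \text{ of }S,
\]
and put $u=t\ol t$. Then $u,v$ is a basis of $H^0(F)$.

\begin{lemma}\label{lem:pic}
The restriction $\Pic Z\to\Pic S$ is injective, and $\varpi^*H^2(n\CP^2,\ZZ)$ has a basis $\alpha_1,\dots,\alpha_n$ with $\alpha_k|_S=e_k-\ol e_k$. Moreover
\begin{equation}\label{eq:alpha}
\alpha_1+\alpha_2=F+(m-2)D-(S_1^-+\dots+S_m^-).
\end{equation}
\end{lemma}

\begin{proof}
The map $\varpi|_S$ has degree $\pm2$. So it embeds the unimodular lattice $H^2(n\CP^2,\ZZ)$ as a lattice of rank $n$ and discriminant $\pm2^n$, fixed by $\sigma^*$. On $H^2(S,\ZZ)$, the map $\sigma^*$ sends the class of a curve to minus the class of its conjugate. The fixed lattice is therefore spanned by the $e_k-\ol e_k$. It has the same rank and discriminant, so the two lattices coincide. As $F|_S$ is not fixed, injectivity follows from (T1). By \eqref{eq:rulings} and \eqref{eq:half}, both sides of \eqref{eq:alpha} restrict to $\sum_{j=1}^{m+1}(j-2)(C_j-\ol C_j)$.
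\end{proof}

\subsection{Extending sections along the pencil}
Let $\tilde Z\to Z$ be the blowup of the disjoint smooth curves $C_1$ and $\ol C_1$, with exceptional divisor $W=E+\ol E$. We omit pullbacks from the notation and mark strict transforms by a tilde. In particular $\tilde D=D-E$ has an equation $\tilde t$ induced by $t$.

The surfaces $\tilde S_\lmd$ are reduced and connected. They form a pencil in $|G|$, where $G=F-W$. Its base scheme $C'$ is the disjoint union of the chain $C_2\cup\dots\cup C_{m+1}$ and its conjugate. For irreducible $S_\lmd$ we identify $\tilde S_\lmd$ with $S_\lmd$, and then $W$ cuts out $C_1+\ol C_1$.

\begin{lemma}\label{lem:ext}
Let $\NN$ be a line bundle on $\tilde Z$ such that $H^0(\tilde Z,\NN)\to H^0(\tilde S_\lmd,\NN)$ is onto for every $\lmd\in\CP^1$. Let $\tau\in H^0(W,\NN+W)$. If $\tau|_{W\cap\tilde S_\lmd}$ extends to $\tilde S_\lmd$ for every smooth $S_\lmd$, then $\tau$ extends to $\tilde Z$.
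\end{lemma}

\begin{proof}
By the first hypothesis, multiplication by the equation of $\tilde S_\lmd$ is an injection $H^1(\NN-G)\to H^1(\NN)$ for every $\lmd$. These maps depend linearly on the equation. So they embed $\mathscr K=H^1(\NN-G)\otimes\OO(-1)$ as a subbundle of the trivial bundle $H^1(\NN)\otimes\OO$ over $\CP^1$. The fiber $\mathscr K_\lmd$ is the kernel of $H^1(\tilde Z,\NN)\to H^1(\tilde S_\lmd,\NN)$.

Let $\delta\in H^1(\tilde Z,\NN)$ be the obstruction to extending $\tau$. By the second hypothesis, $\delta\in\mathscr K_\lmd$ for all but finitely many $\lmd$, and hence for all $\lmd$ by continuity. So $\delta$ is a global section of $\mathscr K$, and therefore zero.
\end{proof}

\begin{proposition}\label{prop:y}
There is a section $y\in H^0(Z,mF)$ with the following properties on the smooth members $S_\lmd$.
\begin{enumerate}
\item[(i)] The function $y/u^m$ is a holomorphic map $S_\lmd\to\CP^1$ with polar divisor $\Theta$.
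\item[(ii)] The restriction of $(y/t^{m-1})|_{S_\lmd}$ to $C_1$ is nowhere zero and independent of $\lmd$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\NN=mG$, so that $\NN+W=mF-(m-1)W$. The bundle $G$ has degree $-1$ on $C_2$ and $\ol C_2$, and degree zero on the other components of $C'$. Hence $H^0(C',kG)=0$ for $k\ge1$. The sequences
\[
0\to(k-1)G|_{\tilde S_\lmd}\to kG|_{\tilde S_\lmd}\to kG|_{C'}\to0
\]
now show, for every $\lmd$, that $H^0(\tilde S_\lmd,mG)$ is spanned by the $m$-th power of the equation of another member. So the first hypothesis of Lemma \ref{lem:ext} holds.

Since $F\cdot C_1=1-m$ and $D\cdot C_1=-m$, the bundle $mF-(m-1)D$ has a nowhere vanishing section $\epsilon$ on $C_1$. Put $\tau=\epsilon\,\tilde t^{\,m-1}$ on $E$ and $\tau=0$ on $\ol E$. On a smooth member, $u^m\theta$ has the same divisor as $t^{m-1}$ near $C_1$, and it vanishes to order $m$ along $\ol C_1$. So a constant multiple of it extends $\tau|_{W\cap\tilde S_\lmd}$.

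The lemma now gives $y$ satisfying (ii). On a smooth member, $y/u^m$ has a pole along $C_1$ and none along $\ol C_1$. By Proposition \ref{prop:S} it equals $c\theta+c'$ with $c\ne0$, which gives (i).
\end{proof}

From now on we take $\theta=y/u^m$ and $\theta'=\ol y/u^m$. Put $z_j=u^{m-j}v^j$ for $0\le j\le m$. These sections map $Z$ onto a rational normal curve $\Lambda\subset\CP^m$, which parametrizes the pencil.

\begin{proposition}\label{prop:Phi}
The sections $z_0,\dots,z_m,y,\ol y$ form a basis of $H^0(Z,mF)$, and the restriction to $H^0(S,mF)$ is onto. The associated map $\Phi:Z\dashrightarrow\CP^n$ has degree two onto the scroll $Y$ of planes over $\Lambda$.
\end{proposition}

\begin{proof}
The sections $u^m,y,\ol y$ restrict to a basis on $S$, and $z_1,\dots,z_m$ are independent and vanish on $S$. On the other hand $h^0(Z,mF)\le\sum_{k=0}^mh^0(S,kC)=m+3$. On a smooth member $S_\lmd$, the map $\Phi$ is $(1:\theta:\theta')$, which has degree two onto the plane over $\lmd$.
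\end{proof}

\section{Two reducible members}\label{s:red}

Following \cite{H}, for $k=1,2$ we consider
\[
M_k=F+(m-2)D-\alpha_k,\qquad A=(m-1)C_1+\sum_{j=2}^{m+1}(m+1-j)C_j.
\]
The bundle $M_k$ has degree $m$. Since $\ol\alpha_k=-\alpha_k$, we have $M_k+\ol M_k=mF$. From \eqref{eq:rulings} we get
\begin{equation}\label{eq:Gamma}
M_1|_S-A=\OO(1,1)-e_1-\ol e_2-\ol e_3,
\end{equation}
and the same with the indices $1$ and $2$ of $M$, $e$ and $\ol e$ exchanged. This class has square $-1$, degree one on $C_2$, and degree zero on the other components of $C$. These numbers are the same on every smooth member.

\begin{proposition}\label{prop:x}
For $k=1,2$ there is a section $x_k\in H^0(Z,M_k)$ whose divisor on each smooth member is $A+\Gamma_k$, where $\Gamma_k$ is effective and meets $C$ in a single point. This point lies on $C_2$ and is not a node of $C$.
\end{proposition}

The products $x_1\ol x_1$ and $x_2\ol x_2$ define the two reducible members of $|mF|$ that we need. We shall apply Lemma \ref{lem:ext} to $\NN=M_k-mE-\ol E$.

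\begin{lemma}\label{lem:van}
$H^0(\tilde S_\lmd,\NN)=0$ for every $\lmd\in\CP^1$.
\end{lemma}

\begin{proof}
A line bundle on a reduced irreducible surface has no non-zero section if it has negative degree on a nef curve. We exhibit such curves.

If $S_\lmd$ is irreducible, then $\ol\Theta$ is nef on it. By \eqref{eq:Gamma} we have $M_k\cdot\ol\Theta=1+A\cdot\ol\Theta=2m-1$. Hence $\NN\cdot\ol\Theta=(2m-1)-2m=-1$.

Let $\lmd=\lmd_i$ with $i=1$ or $i=m+1$. Then $L_i$ meets both $C_1$ and $\ol C_1$, and each $\tilde S_i^\pm$ is the blowup of $S_i^\pm$ at one point of $L_i$. So $\tilde L_i^2=0$ on both components, while $\NN\cdot\tilde L_i=m-m-1=-1$.

Let $\lmd=\lmd_i$ with $2\le i\le m$. Then $\tilde S_i^\pm\simeq S_i^\pm$. The divisor $D$ cuts out $\phi=C_{i+1}+\dots+C_{m+1}$ on $S_i^+$, and it has degree zero on each component of $\phi$. So $\phi$ is nef on $S_i^+$, and $\ol\phi$ is nef on $S_i^-$. We have $M_k\cdot\phi=1$ and $M_k\cdot\ol\phi=m-1$, so that $\NN\cdot\phi=0$ and $\NN\cdot\ol\phi=-1$. A section of $\NN$ therefore vanishes on $S_i^-$. On $S_i^+$ it is then a section of $\NN-L_i$, which has degree $-1$ on $\phi$.
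\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:x}]
Let $S_\lmd$ be smooth and put $\gamma=M_k|_{S_\lmd}-A$. Then $\chi(\gamma)=1$. Also $h^2(\gamma)=0$, because $(-C-\gamma)\cdot\ol\Theta<0$. So $\gamma$ has an effective member $\Gamma_k$. It does not contain $C_1$, since $\gamma\cdot\ol\Theta=1$ and $C_1\cdot\ol\Theta=2$. Hence it is disjoint from the chain $C-C_2$, on which $\gamma$ has all degrees zero. Let $x_\lmd$ be a section of $M_k|_{S_\lmd}$ with divisor $A+\Gamma_k$.

Restrict $x_\lmd/t^{m-1}$ to the chain $\ol C_1\cup\dots\cup\ol C_{m+1}\cup C_1$. We obtain a meromorphic section of $M_k-(m-1)D$ with divisor $-(m-1)p_{m+1}$. Neither the bundle nor the divisor depends on $\lmd$. So we can scale the $x_\lmd$ to make these restrictions equal. Then
\[
\epsilon_1=(x_\lmd/t^{m-1})|_{C_1}\quad\text{and}\quad\epsilon_2=x_\lmd|_{\ol C_1}
\]
are holomorphic and independent of $\lmd$.

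Define a section $\tau$ of $\NN+W=M_k-(m-1)E$ over $W$ by $\tau=\epsilon_1\tilde t^{\,m-1}$ on $E$ and $\tau=\epsilon_2$ on $\ol E$. On each smooth member it is extended by $x_\lmd$. By Lemmas \ref{lem:ext} and \ref{lem:van} it extends to $\tilde Z$, and this gives $x_k$. The difference $x_k|_{S_\lmd}-x_\lmd$ is a section of $\NN$, so it is zero.
\end{proof}

\section{The equation of the branch quartic}\label{s:eq}

\subsection{A quadratic relation}
Consider the monomial
\[
\xi=\ol x_1\,\ol x_2\,s_1\cdots s_m\,t^{m-1}\,\ol t .
\]
By \eqref{eq:alpha} it is a section of $3F+(2m-3)(D+\ol D)=2mF$. Put $h_k=x_k\ol x_k\in H^0(mF)$. Then
\begin{equation}\label{eq:norm}
\xi\,\ol\xi=z_0\,h_1h_2\prod_{i=1}^m s_i\ol s_i,
\end{equation}
and the last product is a form of degree $m$ in $u,v$.

\begin{lemma}\label{lem:div}
If $\eta\in H^0(Z,(m+k)F)$ has multiplicity at least $k$ along every component of $C$, then $\eta\in S^kH^0(F)\cdot H^0(mF)$.
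\end{lemma}

\begin{proof}
Let $k\ge1$. The restriction $\eta|_S$ is divisible by $u^k$. By Proposition \ref{prop:Phi} we can therefore write $\eta=u^kh+v\eta'$ with $h\in H^0(Z,mF)$. The section $\eta'$ has multiplicity at least $k-1$ along every component of $C$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:trace}
There are constants $\kappa,\kappa'\in\CC^*$ and forms $q_1,q_2,q_3$ in $u,v$, of degrees $m,m,2m$, such that
\begin{equation}\label{eq:trace}
\kappa\xi+\kappa'\ol\xi=y\ol y+q_1y+q_2\ol y+q_3.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:half} and Propositions \ref{prop:y} and \ref{prop:x}, the orders of vanishing on a smooth member $S_\lmd$ are as follows, where $2\le j\le m+1$.
\[
\begin{array}{c|cccc}
 & C_1 & C_j & \ol C_1 & \ol C_j\\ \hline
t & 1&1&0&0\\
s_1\cdots s_m & m & m+1-j & 0 & j-1\\
x_k & m-1 & m+1-j & 0&0\\
y & m-1 & m-1 & m & m+1-j\\ \hline
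y\ol y & 2m-1 & 2m-j & 2m-1 & 2m-j\\
\xi & 2m-1 & 2m-j & 2m-1 & 2m+2-j
\end{array}
\]
The last two rows agree on $C_{m+1}$ and on its neighbours $C_m$ and $\ol C_1$. The remaining zeros of $y\ol y$ and $\xi$ do not meet $C_{m+1}$. So $(y\ol y/\xi)|_{S_\lmd}$ is holomorphic and non-zero near $C_{m+1}$, and it takes a constant value $\kappa\ne0$ on this curve.

To see that $\kappa$ is independent of $\lmd$, write
\[
\frac{y\ol y}{\xi}=\frac{y}{t^{m-1}}\cdot\frac{\ol y}{\ol x_1\ol x_2s_1\cdots s_m\ol t}\,.
\]
The denominator of the second factor does not vanish identically on $C_{m+1}$. So the restriction of that factor to $C_{m+1}$ does not involve $\lmd$. The first factor, restricted to $S_\lmd$ and then to the chain $C_1\cup\dots\cup C_{m+1}$, has divisor $mp_{m+1}$ for every $\lmd$. It is independent of $\lmd$ on $C_1$ by Proposition \ref{prop:y} (ii), and hence on the whole chain.

Conjugation gives a constant $\kappa'$ for $\ol\xi$ on $\ol C_{m+1}$. Put $\eta=y\ol y-\kappa\xi-\kappa'\ol\xi$. Among the orders of its three terms, the only ones below $m$ are the orders $m-1$ along $C_{m+1}$ and $\ol C_{m+1}$, and there the leading terms cancel. So $\eta$ vanishes to order at least $m$ along $C$ on every smooth member. Since $u,v$ are transverse coordinates at the smooth points of $C$, the section $\eta$ has multiplicity at least $m$ along each component of $C$ in $Z$. Now apply Lemma \ref{lem:div} with $k=m$.
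\end{proof}

\subsection{The main theorem}
The coordinates $z_0,\dots,z_{n-2}$ are normalized as in \cite{H}: the hyperplane $z_0=0$ meets $\Lambda$ only at $\lmd_{n-1}$. Any other such choice has the same span, and the same $z_0$ up to a constant. The branch divisor of $\Phi$ means that of the finite double cover of $Y$ which is bimeromorphic to $Z$, namely the normalization of $Y$ in the field $\CC(Z)$.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $Z$ be a twistor space on $n\CP^2$ containing the surface $S$ of Section \ref{ss:S} as a real member of $|F|$. Then $|(n-2)F|$ defines a map $\Phi$ of degree two onto the scroll $Y\subset\CP^n$, with the following properties.
\begin{enumerate}
\item[(i)] The branch divisor of $\Phi$ is cut out on $Y$ by the quartic
\[
z_0\,h_1h_2\,f(z_0,\dots,z_{n-2})=Q^2 .
\]
Here $h_1,h_2$ are the linear forms above, $Q$ is a quadratic form, and $f$ is a linear form whose zeros on $\Lambda$ are $\lmd_1,\dots,\lmd_{n-2}$.
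\item[(ii)] If $b_1/b_2\notin\RR$, then $z_{n-1}=h_1$ and $z_n=h_2$ extend $z_0,\dots,z_{n-2}$ to homogeneous coordinates on $\CP^n$, and the equation is \eqref{eq:intro}.
\item[(iii)] If $b_1/b_2\in\RR$, then no extension of $z_0,\dots,z_{n-2}$ to homogeneous coordinates gives the branch divisor an equation of the form \eqref{eq:intro}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
The degree of $\Phi$ is given by Proposition \ref{prop:Phi}. Let $Q$ be the right side of \eqref{eq:trace}, which is a quadratic form in $z_0,\dots,z_m,y,\ol y$. Put $f=4\kappa\kappa'\prod_{i=1}^m s_i\ol s_i$. By \eqref{eq:norm} and \eqref{eq:trace},
\begin{equation}\label{eq:disc}
(\kappa\xi-\kappa'\ol\xi)^2=Q^2-z_0h_1h_2f=:\Delta .
\end{equation}

We claim that $\Delta$ is square-free in the polynomial ring $\CC[u,v,y,\ol y]$, graded by the weights $1,1,m,m$. Write $h_k=c_ky+c_k'\ol y+g_k(u,v)$. Then $c_kc_k'\ne0$, because $h_k/u^m$ has poles along both $C_1$ and $\ol C_1$ on $S$. Suppose that $R^2$ divides $\Delta$, with $R$ non-constant. Then $R$ is weighted homogeneous. Since $\Delta(0,0,y,\ol y)=y^2\ol y^2$, the polynomial $R(0,0,y,\ol y)$ is $y$, $\ol y$ or $y\ol y$, up to a constant. By symmetry assume that it is $y$ or $y\ol y$. As polynomials in $\ol y$, the leading coefficients of $R^2$ and $\Delta$ are then
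\[
\big(y+g(u,v)\big)^2\quad\text{and}\quad(y+q_2)^2-c_1'c_2'u^mf
\]
for some $g$. The first cannot divide the second, since $c_1'c_2'u^mf\ne0$. This proves the claim.

Away from a line, $Y$ is covered by the two affine spaces $u\ne0$ and $v\neq0$. So the claim shows that $\Delta$ cuts out a reduced divisor on $Y$. In particular $\Delta/z_0^4$ is not a square in $\CC(Y)$. By \eqref{eq:disc}, its square root generates the quadratic extension $\CC(Z)$. The branch divisor consists of the prime divisors along which $\Delta/z_0^4$ has odd order, so it is $Y\cap\{\Delta=0\}$.
\end{proof}

\begin{proof}[Proof of (ii)]
On a smooth member, $\theta$ and $\theta'$ have simple poles along $C_2$, and $\theta'/\theta$ has divisor $C_1-C_3$ near $C_2$. So $\theta'/\theta$ is a coordinate on $C_2$. Its value at the point $\Gamma_k\cap C_2$ is $-c_k/c_k'$. Hence $z_0,\dots,z_m,h_1,h_2$ are independent exactly when $\Gamma_1$ and $\Gamma_2$ meet $C_2$ at different points.

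On $S$, by \eqref{eq:Gamma}, the curve $\Gamma_1$ comes from the $(1,1)$-curve through $(0,b_1)$, $(\infty,-1/\ol b_2)$ and $(1/\ol a_3,\infty)$. This is the curve $b-b_1=\ol a_3\,a\,(b+1/\ol b_2)$. Setting $b=0$, and doing the same for $\Gamma_2$, we find the two points
\begin{equation}\label{eq:points}
a=-b_1\ol b_2/\ol a_3\quad\text{and}\quad a=-b_2\ol b_1/\ol a_3 .
\end{equation}
They differ exactly when $b_1/b_2\notin\RR$.
\end{proof}

\begin{remark}
We also recover the fact, noted in \cite{H}, that $Q$ cuts out a reducible conic on the plane over $\lmd_{n-1}$. As a section of $mG+W$, the section $y$ vanishes on $W\cap\tilde D$. So it restricts to an element of $H^0(\tilde D,mG)$, which is spanned by $v^m$ by the argument in Proposition \ref{prop:y}. On the other hand $\ol y/v^m$ has a pole along $C_{m+1}\subset D$. Hence $\Phi(D)$ is a line. It lies in the conic, because $t$ divides $\xi$ and $\ol\xi$.
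\end{remark}

\subsection{The case of a real ratio}\label{ss:exc}
This subsection only shows that the hypothesis in (ii) is necessary.

\begin{proof}[Proof of (iii)]
Let $b_1/b_2$ be real. If the branch divisor had an equation \eqref{eq:intro}, then $\Delta$ would be a square modulo $z_{n-1}$ and modulo $z_n$. So it suffices to prove the following: if $\Delta$ is a square modulo $h=cy+c'\ol y+g(u,v)$, where $(c,c')\neq(0,0)$, then $(c:c')=(c_1:c_1')$.

The double cover is split or ramified over the irreducible surface $Y\cap\{h=0\}$. Away from the planes of the singular members, $\Phi$ is holomorphic and proper. So the divisor of $h$ on $Z$ contains a sum of two prime divisors, possibly equal, each of which dominates this surface. Apart from components of $C$, they cut out curves $\Gamma$ and $\Gamma'$ on a general member $S_\lmd$. Both curves meet $C$, because $\theta$ or $\theta'$ is non-constant on each.

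The zero curve of $h/u^m$ contains $\Gamma+\Gamma'$ and has intersection number two with $C$. It meets $C_2$ and $\ol C_2$ once each if $cc'\neq0$, and otherwise it meets $C_1$ twice or $\ol C_1$ twice. In particular $\Gamma\cdot C=\Gamma'\cdot C=1$.

Identify $\Pic S_\lmd$ with $\Pic S$ along a path of smooth members. This preserves the components of $C$ and the classes coming from $Z$. Let $V$ be the $\QQ$-span of the components of $C$. It is non-degenerate by the Hodge index theorem, since $(\Theta+\ol\Theta)^2>0$. By \eqref{eq:rulings} and the construction of $S$, it contains $F$, $\alpha_1+\alpha_2$ and $\alpha_3,\dots,\alpha_n$. It is orthogonal to $\beta=\alpha_1-\alpha_2$. So $\Gamma$ lies in $V\oplus\QQ\beta$, and its degrees on the components of $C$ determine it modulo $\QQ\beta$.

If $cc'=0$, then $2\Gamma-\Theta$ or $2\Gamma-\ol\Theta$ lies in $\QQ\beta$. This is impossible, since $\beta\cdot e_3=0$ and $\Theta\cdot e_3=\ol\Theta\cdot e_3=1$. So $cc'\neq0$, and we may assume that $\Gamma$ meets $C_2$. Then $\Gamma-\Gamma_1$ is a multiple of $\beta$, and an integral one because $\beta\cdot e_1=-1$. The line bundle $\beta|_C=(\Gamma_2-\Gamma_1)|_C$ is trivial by \eqref{eq:points}. Thus $\Gamma$ and $\Gamma_1$ cut out linearly equivalent smooth points on the cycle $C$, and these must coincide. Evaluating $\theta'/\theta$ there gives $c/c'=c_1/c_1'$.
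\end{proof}

\begin{remark}
The construction in \cite{H} puts no condition on $b_1/b_2$. We indicate why the deformation argument of \cite[Section 5.3]{H} also produces real ratios. This is only an outline, and no proof above depends on it. As $a_3\to0$, the surface $S$ tends to a member of $|F|$ on a LeBrun twistor space \cite{LB91} for which $n-2$ of the $n$ points in hyperbolic space lie on a geodesic. The parameters $b_1,b_2$ are the directions of the other two points, seen from a point of this geodesic. Their ratio is real when all $n$ points lie in a totally geodesic plane. By \cite[Lemma 1.9]{C91} and Horikawa's costability theorem \cite{Ho76}, the surfaces with small $a_3\neq0$ lie in nearby twistor spaces, whatever $b_1$ and $b_2$ are.
\end{remark}

\begin{thebibliography}{KK92}

\bibitem[C91]{C91} F.~Campana, \emph{The class $\mathscr C$ is not stable by small deformations}, Math. Ann. \textbf{290} (1991), 19--30.

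\bibitem[Hi81]{Hi81} N.~Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) \textbf{43} (1981), 133--150.

\bibitem[H08]{H08} N.~Honda, \emph{Double solid twistor spaces: the case of arbitrary signature}, Invent. Math. \textbf{174} (2008), 463--504.

\bibitem[H]{H} N.~Honda, \emph{Double solid twistor spaces II: general case}, J. reine angew. Math. \textbf{698} (2015), 181--220. All references are to the preprint arXiv:1109.5425.

\bibitem[H14]{H14} N.~Honda, \emph{Moishezon twistor spaces on $4\CP^2$}, J. Algebraic Geom. \textbf{23} (2014), 471--538; arXiv:1112.3109.

\bibitem[H23]{H23} N.~Honda, \emph{Twistors, quartics, and del Pezzo fibrations}, Mem. Amer. Math. Soc. \textbf{285} (2023); arXiv:1810.13030.

\bibitem[Ho76]{Ho76} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem[Kr98]{Kr98} B.~Kreussler, \emph{On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes}, Geom. Dedicata \textbf{71} (1998), 263--285; arXiv:alg-geom/9607007.

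\bibitem[KK92]{KK92} B.~Kreussler and H.~Kurke, \emph{Twistor spaces over the connected sum of 3 projective planes}, Compositio Math. \textbf{82} (1992), 25--55.

\bibitem[LB91]{LB91} C.~LeBrun, \emph{Explicit self-dual metrics on $\CP^2\#\cdots\#\CP^2$}, J. Differential Geom. \textbf{34} (1991), 223--253.

\bibitem[LP92]{LP92} C.~LeBrun and Y.~S.~Poon, \emph{Twistors, K\"ahler manifolds, and bimeromorphic geometry II}, J. Amer. Math. Soc. \textbf{5} (1992), 317--325.

\bibitem[PP94]{PP94} H.~Pedersen and Y.~S.~Poon, \emph{Self-duality and differentiable structures on the connected sum of complex projective planes}, Proc. Amer. Math. Soc. \textbf{121} (1994), 859--864.

\bibitem[P92]{P92} Y.~S.~Poon, \emph{On the algebraic structure of twistor spaces}, J. Differential Geom. \textbf{36} (1992), 451--491.

\end{thebibliography}
\end{document}
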